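# Non-real eigenvalues of the neutron transport operator and their counting function

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the neutron transport operator with isotropic scattering has infinitely many non-real eigenvalues in every bounded convex body of $\mathbb R^3$. At least a constant times $(r/\log r)^3$ of them have modulus at most $r$, while the total number of eigenvalues in that disc is $O(r^4)$. The order $r^4$ is attained by the non-real eigenvalues for every centrally symmetric medium. For an arbitrary medium, it is attained for all scattering strengths outside a set of Hausdorff dimension zero. As a step in the proofs, we construct an entire function of order at most four whose zeros are the eigenvalues.

## 1. Introduction and main results

### 1.1. Context

Neutrons moving in a bounded convex open set $\Omega\subset\mathbb R^3$ surrounded by vacuum are described by the linear Boltzmann equation

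$$
\partial_t f+v\,\omega\cdot\nabla_x f+\nu(v)f=c(x)\chi(v)\iint\psi(v')f(t,x,\omega',v')\,d\omega'\,dm(v'),\tag{1.1}
$$

with no incoming particles on $\partial\Omega$. Here $\omega\in\mathbb S^2$ is the direction of flight, $d\omega$ is the uniform probability measure, and $m$ is a finite positive measure on an interval of speeds $[v_0,v_1]\subset(0,\infty)$. We assume throughout that:

- $\nu,\chi,\psi$ are bounded nonnegative Borel functions, and $\int\chi\psi\,dm>0$;
- $c\in L^\infty(\Omega)$ is nonnegative, and is bounded below by a positive constant on some ball.

The classical *one-speed model* is the case where $m=\delta_1$, $\chi=\psi=1$ and $c$ is constant.

Let $T_0$ be the generator on $L^2(\Omega\times\mathbb S^2\times[v_0,v_1];dx\,d\omega\,dm)$ of the semigroup $f\mapsto e^{-t\nu(v)}f(x-tv\omega,\omega,v)$, where $f$ is extended by zero outside $\Omega$. The *transport operator* $T$ is the sum of $T_0$ and of the bounded operator on the right-hand side of (1.1).

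Lehner and Wing [LW] proved that the one-speed model in an infinite slab has finitely many eigenvalues, all real. In a bounded body, Jörgens [Jö] showed that the semigroup is eventually compact, so the spectrum is discrete. Van Norton [vN] found infinitely many real eigenvalues for the one-speed model in a ball, and Ukai [Uk] extended this to homogeneous convex bodies. The books [KLH, MK] give accounts of the subject.

These existence results rely on the selfadjointness of an auxiliary integral operator at real values of the spectral parameter. They leave open whether $T$ has non-real eigenvalues, that is, whether (1.1) has oscillating modes. Such eigenvalues have been studied numerically for spheres, see the survey [SS]. We are not aware of a proof of their existence for a general body, or of an estimate of their number. The present article provides both.

### 1.2. Existence of non-real eigenvalues

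Eigenvalues are always counted with algebraic multiplicity. We denote by $N(r)$ the number of eigenvalues of $T$ with $|\lambda|\le r$, and by $N_{\mathbb R}(r)$ the number of real ones among them.

**Theorem 1.1** (Non-real eigenvalues). *There is $C>0$ such that, for all large $r$,*

$$
N(r)\le Cr^4,\qquad N_{\mathbb R}(r)\ge C^{-1}r^3,\tag{1.2}
$$

*and*

$$
\#\Big\{\lambda\in\operatorname{Sp}(T)\ \Big|\ |\lambda|\le r,\ |\operatorname{Im}\lambda|\ge \frac{r}{C\log r}\Big\}\ge \frac1C\Big(\frac r{\log r}\Big)^3.\tag{1.3}
$$

*In particular, $T$ has infinitely many non-real eigenvalues, and their imaginary parts are unbounded.*

**Remark 1.2.** (1) No regularity is required of $\partial\Omega$ or of $c$, and the support of $c$ need not be convex.

(2) The proof of (1.3) shows that there are too many real eigenvalues. A regularized trace of a high power of the resolvent is much smaller than their contribution to it, so non-real eigenvalues must cancel that contribution. Deducing lower bounds from a trace and a polynomial upper bound is classical for scattering poles [SZ]. Alphonse, Bouclet and Léautaud use a Tauberian argument with a logarithmic loss of the same kind for the Fokker–Planck operator [ABL, Section 5.6].

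### 1.3. Optimal bounds

For $\theta\in(0,\pi/2)$, let $N_\theta(r)$ count the eigenvalues with $|\lambda|\le r$ lying *outside* the sector

$$
\Gamma_\theta:=\{-te^{i\alpha}\mid t\ge0,\ |\alpha|\le\theta\}.
$$

We call the medium *centrally symmetric* if $c$, extended by zero, is even about some point. Homogeneous balls, boxes and circular cylinders are examples.

**Theorem 1.3** (Distribution of eigenvalues). *The following statements hold.*

1. *Assume that the medium is centrally symmetric, and let $\theta\in(0,\pi/8)$. There is $C>0$ such that, for all large $r$,*
$$
C^{-1}r^4\le N_\theta(r)\le N(r)\le Cr^4,\tag{1.4}
$$
*and $C^{-1}r^3\le N_{\mathbb R}(r)\le Cr^3$.*

2. *For an arbitrary medium, there is a set $Z\subset(0,\infty)$ of Hausdorff dimension zero such that, if $c$ is replaced by $\kappa c$ with $\kappa\in(0,\infty)\setminus Z$, then (1.4) holds for every $\theta\in(0,\pi/8)$, with $C$ depending on $\kappa$ and $\theta$.*

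**Remark 1.4.** (1) In a symmetric medium, the proportion of real eigenvalues among those of modulus at most $r$ is therefore of order $1/r$.

(2) We do not prove that $Z$ is empty. For a non-symmetric medium and $\kappa\in Z$, our lower bound for the non-real eigenvalues is only (1.3).

(3) Several ideas come from the theory of scattering resonances. Upper bounds through singular values follow Zworski [Zw]. Counting eigenvalues of a selfadjoint family along an axis, with the help of the antipodal symmetry, goes back to Lax and Phillips [LP]. Christiansen and Hislop [Ch, CH] derived maximal growth for generic potentials from lower bounds on a determinant.

*Outline of the article.* Section 2 constructs the determinant and bounds its growth. In Section 3, we show that the auxiliary operator has many exponentially large eigenvalues on the negative axis. Theorem 1.1 is proved in Section 4, and Theorem 1.3 in Section 5.

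## 2. An entire determinant for the transport operator

We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert–Schmidt norms, $s_j$ for singular values, and $\langle\lambda\rangle=1+|\lambda|$. We use the following bounds, see [Si, Chapters 3 and 9]:

$$
|\det(I-A)|\le\prod_j(1+s_j(A)),\qquad |{\det}_2(I-A)|\le e^{\|A\|_2^2/2},\tag{2.1}
$$

$$
|\log{\det}_2(I-A)|\le\|A\|_2^2\quad\text{if }\|A\|\le1/2.\tag{2.2}
$$

Recall also that a holomorphic operator-valued function which is locally bounded in a Schatten norm is holomorphic in that norm.

### 2.1. Reduction to an integral operator

Let $\delta$ be the diameter of $\Omega$, and extend $c$ by zero. Given a function $k$ of $\rho=|x-y|$, we denote by $[k]$ the operator on $L^2(\mathbb R^3)$ with kernel

$$
\frac1{4\pi}\sqrt{c(x)}\;k(|x-y|)\,\sqrt{c(y)}.
$$

We have $T=T_0+PP'$, where

$$
P\phi=\sqrt c\,\chi\,\phi,\qquad P'f=\sqrt c\iint\psi f\,d\omega\,dm.
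$$

The semigroup generated by $T_0$ vanishes for $t\ge\delta/v_0$, so $R_0(\lambda)=(\lambda-T_0)^{-1}$ is entire. In polar coordinates, we find

$$
K(\lambda):=P'R_0(\lambda)P=\int M(z_v(\lambda))\,d\mu(v),\qquad M(z):=[\rho^{-2}e^{-z\rho}],\tag{2.3}
$$

with $z_v(\lambda)=(\lambda+\nu(v))/v$ and $d\mu=v^{-1}\chi\psi\,dm$. We write $|\mu|>0$ for the mass of $\mu$. Note that $K(\lambda)$ is selfadjoint when $\lambda$ is real.

**Lemma 2.1.** *The operators $M(z)$ are compact and depend holomorphically on $z\in\mathbb C$. For $\operatorname{Re}z>0$,*

$$
\|M(z)\|\le\frac{\|c\|_\infty}{\operatorname{Re}z},\qquad\|M''(z)\|_1\le\frac{C|z|}{\operatorname{Re}z}.\tag{2.4}
$$

*For every $b>0$ and $\operatorname{Re}z\ge-b$,*

$$
\|M(z)-M(0)\|_2^2\le C_b\langle z\rangle,\qquad\|M''(z)\|_1\le C_b\langle z\rangle.\tag{2.5}
$$

*Proof.* The Schur test gives $\|[k]\|\le\|c\|_\infty\int_0^\delta|k|\rho^2d\rho$. This yields holomorphy and the first bound in (2.4). It also shows that $M(z)$ is a norm limit of Hilbert–Schmidt operators, obtained by removing $\rho<\varepsilon$. The first bound in (2.5) follows from

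$$
\|M(z)-M(0)\|_2^2\le C_b\int_0^\delta\min(1,|z|\rho)^2\rho^{-2}\,d\rho .
$$

Next, $M''(z)=[e^{-z\rho}]$. For $\operatorname{Re}z>0$, set $g(x)=e^{-z|x|}/|x|$. Taking Fourier transforms gives $e^{-z|x|}=\frac z{2\pi}\,g*g$. Hence $M''(z)$ is $z/8\pi^2$ times a product of two operators of Hilbert–Schmidt norm $\|\sqrt c\|_{L^2}\|g\|_{L^2}$. Since $\|g\|_{L^2}^2=2\pi/\operatorname{Re}z$, this proves (2.4).

Finally, $e^{(b+1)|x|}$ agrees on $\{|x|\le\delta\}$ with a function in $H^2(\mathbb R^3)$, hence with $\int e^{ix\cdot\xi}h(\xi)\,d\xi$ for some $h\in L^1$. Therefore

$$
M''(z)=\int h(\xi)\,e^{ix\cdot\xi}M''(z+b+1)e^{-ix\cdot\xi}\,d\xi,
$$

and (2.4) implies the last bound. ∎

By (2.4), we can fix $a\ge1+2\|\nu\|_\infty$ such that

$$
\int\|M(\pm z_v(\lambda))\|\,d\mu(v)\le\frac18\qquad\text{when }\pm\operatorname{Re}\lambda\ge a.\tag{2.6}
$$

### 2.2. The determinant and the multiplicities

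Set $\mathsf R=(I-K(a))^{-1}$, so that $\|\mathsf R\|\le8/7$, and

$$
X(\lambda)=\mathsf R\big(K(\lambda)-K(a)\big),\qquad Q(\lambda)=K(\lambda)-K(a)-(\lambda-a)K'(a).
$$

By Lemma 2.1 and Taylor's formula, $X$ is entire with Hilbert–Schmidt values and $Q$ is entire with trace class values. We define

$$
D(\lambda):={\det}_2(I-X(\lambda))\;e^{-\operatorname{tr}\mathsf RQ(\lambda)}.\tag{2.7}
$$

Observe that $D(a)=1$ and $I-X=\mathsf R(I-K)$. The exponential factor in (2.7) is there to make the order of $D$ finite.

**Proposition 2.2.** *The spectrum of $T$ consists of the zeros of $D$. The algebraic multiplicity of an eigenvalue $\lambda_0$ and its order as a zero of $D$ are both equal to*

$$
-\operatorname{tr}\operatorname*{Res}_{\lambda_0}\big((I-K)^{-1}K'\big).\tag{2.8}
$$

*This number is at least $\dim\ker(I-K(\lambda_0))$.*

*Proof.* By (2.6) and the analytic Fredholm theorem, $(I-K)^{-1}$ is meromorphic on $\mathbb C$ with principal parts of finite rank. Away from its poles,

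$$
(\lambda-T)^{-1}=R_0+R_0P(I-K)^{-1}P'R_0.
$$

The algebraic multiplicity is the trace of the residue of this expression. The residue is a finite sum of products, each with a factor of finite rank, so we may use the cyclicity of the trace. As $P'R_0^2P=-K'$, we obtain (2.8).

The logarithmic derivative of ${\det}_2(I-X)$ is $-\operatorname{tr}\big((I-X)^{-1}X'-X'\big)$, and $(I-X)^{-1}X'=(I-K)^{-1}K'$. Its residue is therefore (2.8) as well.

For the last claim, $\phi\mapsto R_0(\lambda_0)P\phi$ maps $\ker(I-K(\lambda_0))$ into $\ker(\lambda_0-T)$, with left inverse $P'$. ∎

### 2.3. Growth estimates

In the left half-plane, we use the identity

$$
M(z)=2M(0)-M(-z)+E(z),\qquad E(z):=[2\rho^{-2}(\cosh z\rho-1)].
$$

The function $2\rho^{-2}(\cosh z\rho-1)$ is entire in $x-y$. Let $K_\infty=2|\mu|M(0)$, and let $F$ be the finite rank part of this compact selfadjoint operator corresponding to its eigenvalues of modulus greater than $1/8$. Then $K=G+B$, where

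$$
G(\lambda)=K_\infty-F-\int M(-z_v(\lambda))\,d\mu,\qquad B(\lambda)=F+\int E(z_v(\lambda))\,d\mu.\tag{2.9}
$$

By (2.6), $\|G(\lambda)\|\le1/4$ when $\operatorname{Re}\lambda\le-a$.

**Lemma 2.3.** *For every $\lambda\in\mathbb C$, there is an integer $J(\lambda)\le C\langle\lambda\rangle^3$ such that*

$$
\|B(\lambda)\|\le e^{C\langle\lambda\rangle},\qquad\sum_{j>J(\lambda)}s_j(B(\lambda))\le\frac14.
$$

*In particular, for $\sigma\ge a$, the operator $K(-\sigma)$ has at most $J(-\sigma)\le C\sigma^3$ eigenvalues in $[1,\infty)$.*

*Proof.* Let $L=\sup_v|z_v(\lambda)|\le C\langle\lambda\rangle$. We have

$$
B(\lambda)-F=\Big[\sum_{l\ge1}b_l\,\rho^{2l-2}\Big],\qquad|b_l|\le\frac{2|\mu|L^{2l}}{(2l)!},
$$

which gives the norm bound. The sum of the terms with $l\le n$ is a polynomial in $x$ of degree at most $2n-2$, so it defines an operator of rank at most $8n^3$. If $2l\ge e^2\delta L$, then $|b_l|\delta^{2l}\le2|\mu|e^{-2l}$. Consequently,

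$$
s_j(B(\lambda))\le Ce^{-2n}\qquad\text{if }\ 2n\ge e^2\delta L\ \text{ and }\ j>8n^3+\operatorname{rank}F.
$$

Summing over $j$ gives the second bound. The last assertion follows from $s_{J+1}(K)\le\|G\|+s_{J+1}(B)\le1/2$. ∎

**Proposition 2.4.** *The following estimates hold.*

1. *For $\operatorname{Re}\lambda\ge a$, the function $D$ has a holomorphic logarithm, and $|\log D(\lambda)|\le C|\lambda|^3/\operatorname{Re}\lambda$.*

2. *For $\operatorname{Re}\lambda\le-a$, with $W=(I-G)^{-1}B$,*
$$
\log|D(\lambda)|=\log|\det(I-W(\lambda))|+O(|\lambda|^3).
$$

3. *For all $\lambda\in\mathbb C$, $\log|D(\lambda)|\le C\langle\lambda\rangle^4$.*

*Proof.* Let $\operatorname{Re}\lambda\ge a$. Then $\|X\|\le2/7$, and $\|X\|_2^2\le C|\lambda|$ by (2.5). On the segment from $a$ to $\lambda$, (2.4) gives $\|K''\|_1\le C|\lambda|/\operatorname{Re}\lambda$. Thus $\|Q(\lambda)\|_1\le C|\lambda|^3/\operatorname{Re}\lambda$, and item 1 follows from (2.2). In the same way, (2.5) and (2.1) give

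$$
\log|D(\lambda)|\le C\langle\lambda\rangle^3\qquad\text{for }\operatorname{Re}\lambda\ge-a.\tag{2.10}
$$

Now let $\operatorname{Re}\lambda\le-a$, and set $Y=\mathsf R(G-K(a))$. Then $\|Y\|\le3/7$, and $\|Y\|_2^2\le C|\lambda|$ by (2.5) and (2.9). We have

$$
I-X=(I-Y)(I-W),\qquad(I-Y)W=\mathsf RB.
$$

For $Y$ Hilbert–Schmidt and $W$ trace class,

$$
{\det}_2\big((I-Y)(I-W)\big)={\det}_2(I-Y)\,\det(I-W)\,e^{\operatorname{tr}(I-Y)W}.
$$

Indeed, this is immediate in finite rank and extends by continuity. Hence

$$
D={\det}_2(I-Y)\,\det(I-W)\,e^{-\operatorname{tr}\mathsf R(Q-B)}.
$$

The function $Q-B$ is entire with trace class values. Its second derivative is $G''$, and $\|G''(\lambda)\|_1\le C|\lambda|$ on $\{\operatorname{Re}\lambda\le-a\}$ by (2.5). Taylor's formula at $-a$ gives $\|Q-B\|_1\le C|\lambda|^3$ there. Together with (2.2), this proves item 2.

Finally, $s_j(W)\le\frac43s_j(B)$, so (2.1) and Lemma 2.3 give $\log|\det(I-W)|\le C|\lambda|^4$. Item 3 follows from item 2 and (2.10). ∎

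## 3. Large eigenvalues on the negative axis

This section is concerned with the selfadjoint operators $K(-\sigma)$ for large $\sigma$. Our starting point is the formula

$$
\frac{\cosh s|x|-1}{2\pi|x|^2}=\frac1{8\pi^2}\int_{|\zeta|\le s}e^{\zeta\cdot x}\frac{d\zeta}{|\zeta|},\qquad s>0,
$$

which follows from $\int e^{t\omega\cdot x}d\omega=\sinh(t|x|)/(t|x|)$. Given $x_0\in\mathbb R^3$, set

$$
\mathcal L\phi(\zeta)=\int e^{\zeta\cdot(x-x_0)}\sqrt{c(x)}\,\phi(x)\,dx .
$$

If $\sqrt c\,\phi$ is even (sign $+$) or odd (sign $-$) about $x_0$, then $\mathcal L\phi(-\zeta)=\pm\mathcal L\phi(\zeta)$. It follows that

$$
\pm\langle E(s)\phi,\phi\rangle=\frac1{8\pi^2}\int_{|\zeta|\le|s|}|\mathcal L\phi(\zeta)|^2\frac{d\zeta}{|\zeta|},\qquad s\in\mathbb R.\tag{3.1}
$$

**Proposition 3.1.** *There is $\eta>0$ such that, for all large $\sigma$, the operator $K(-\sigma)$ has at least $\eta\sigma^3$ eigenvalues in $[e^{\eta\sigma},\infty)$, and at least $\eta\sigma^3$ eigenvalues in $(-\infty,-e^{\eta\sigma}]$.*

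*Proof.* After a translation, we may assume that $c\ge c_0>0$ on the ball $\{|x|<4h\}$, and we take $x_0=0$. Set $s=\sigma/2v_1$, so that $|z_v(-\sigma)|\ge s$ for $\sigma\ge a$. By (2.9) and (3.1), if $\sqrt c\,\phi$ has parity $\pm$, then

$$
\pm\langle K(-\sigma)\phi,\phi\rangle\ge\frac{|\mu|}{8\pi^2s}\int_{|\zeta|\le s}|\mathcal L\phi|^2d\zeta-C\|\phi\|^2.\tag{3.2}
$$

We construct a large space on which the integral is exponentially large.

There is an absolute constant $C_1\ge1$ such that every polynomial $p(y)=\sum_k p_ky^k$ on $\mathbb R^3$, of degree less than $q$ in each variable, satisfies

$$
\sum_k|p_k|^2\le C_1^{3q}\int_{[1,2]^3}|p(y)|^2dy.\tag{3.3}
$$

In one variable, this follows by expanding $p$ in the Legendre polynomials of $[1,2]$, whose coefficients grow at most exponentially with the degree. The case of three variables follows by tensorization.

Fix $\Lambda=\max(3,3\log C_1)$, and set $\ell=\Lambda/s$ and $q=\lfloor h/\ell\rfloor$. Consider the functions

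$$
g=\sum_{k\in\{0,\dots,q-1\}^3}p_k\,\mathbb 1_{(h,h,h)+\ell k+[0,\ell)^3}.
$$

They form a space of dimension $q^3$. They are supported in $[h,2h]^3$, and $\|g\|^2=\ell^3\sum|p_k|^2$. Write $\tilde g(\zeta)=\int e^{\zeta\cdot x}g\,dx$, and let

$$
\mathcal Z=[s/4,\ s/4+\ell^{-1}\log2]^3\subset\{|\zeta|\le s\}.
$$

For $\zeta\in\mathcal Z$,

$$
|\tilde g(\zeta)|\ge e^{3hs/4}\,\ell^3\,\big|p(e^{\ell\zeta_1},e^{\ell\zeta_2},e^{\ell\zeta_3})\big|.
$$

We substitute $e^{\ell\zeta_i}=e^{\Lambda/4}y_i$, so that $y\in[1,2]^3$ and $d\zeta\ge(2\ell)^{-3}dy$. The coefficients of $p(e^{\Lambda/4}y)$ are at least as large in modulus as those of $p$. Thus (3.3) and $q\le hs/\Lambda$ give

$$
\int_{\mathcal Z}|\tilde g|^2d\zeta\ge\frac18e^{3hs/2}C_1^{-3q}\|g\|^2\ge\frac18e^{hs/2}\|g\|^2.
$$

On the other hand, $|\tilde g(-\zeta)|\le\|g\|_{L^1}\le C\|g\|$ on $\mathcal Z$, and $|\mathcal Z|\le s^3$.

Set $\phi(x)=(g(x)\pm g(-x))/\sqrt{c(x)}$ on $\{|x|<4h\}$, and $\phi=0$ elsewhere. Then $\|\phi\|^2\le2\|g\|^2/c_0$ and $\mathcal L\phi(\zeta)=\tilde g(\zeta)\pm\tilde g(-\zeta)$. For large $s$, (3.2) therefore yields

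$$
\pm\langle K(-\sigma)\phi,\phi\rangle\ge e^{hs/4}\|\phi\|^2
$$

on a space of dimension $q^3$. We conclude by the min–max principle. ∎

**Corollary 3.2.** *For all large $\sigma$, the operator $T$ has at least $\eta\sigma^3$ eigenvalues in $(-\sigma,a)$.*

*Proof.* For real $\lambda$, let $\beta_j(\lambda)$ be the $j$-th largest min–max value of $K(\lambda)$. It is continuous in $\lambda$, and $\beta_j(a)\le1/8$. By Proposition 3.1, $\beta_j(-\sigma)>1$ for at least $\eta\sigma^3$ indices $j$. Each of these functions takes the value $1$ in $(-\sigma,a)$. If $k$ of them do so at the same point $\lambda_0$, then $\dim\ker(I-K(\lambda_0))\ge k$. The claim follows from Proposition 2.2. ∎

## 4. Counting function from the right half-plane

We can now prove our first result.

*Proof of Theorem 1.1.* The upper bound in (1.2) follows from Jensen's formula centred at $a$ and item 3 of Proposition 2.4. The lower bound is Corollary 3.2.

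Let $(\lambda_j)$ be the eigenvalues and set $w_j=a-\lambda_j$, so that $\operatorname{Re}w_j>0$. For large $s$, let $n=\lceil4\log s\rceil\ge5$. Since $D$ has order at most four, Hadamard's factorization theorem gives

$$
S:=\sum_j\Big(1+\frac{w_j}s\Big)^{-n}=\frac{(-1)^{n-1}s^n}{(n-1)!}\,(\log D)^{(n)}(a+s).
$$

On the disc of centre $a+s$ and radius $s(1-1/n)$, we have $\operatorname{Re}\lambda\ge a+s/n$ and $|\lambda|\le3s$. Item 1 of Proposition 2.4 gives $|\log D|\le Cns^2$ there. Cauchy's inequality and $(1-1/n)^{-n}\le4$ then yield

$$
|S|\le Cn^2s^2.\tag{4.1}
$$

We split the eigenvalues into three groups.

- *Those with $|w_j|>3s$.* Here $|1+w_j/s|\ge|w_j|/s$. By (1.2), their total contribution to $S$ has modulus at most
$$
C\sum_{k\ge1}(3^{k+1}s)^43^{-kn}\le C's^43^{-n}\le C'.
$$

- *Those with $|w_j|\le3s$ and $|\operatorname{Im}w_j|\le s/n$.* Here $|\arg(1+w_j/s)|\le1/n$, so each term has positive real part. A real $w_j\le s/n$ contributes at least $e^{-1}$. By Corollary 3.2, the real part of the contribution of this group is at least $e^{-1}\eta(s/n-a)^3$.

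- *Those with $|w_j|\le3s$ and $|\operatorname{Im}w_j|>s/n$.* Each term has modulus at most $1$.

Comparing with (4.1), we see that the number of elements in the third group is at least

$$
e^{-1}\eta(s/n-a)^3-Cn^2s^2-C'\ge\frac1{C''}\Big(\frac s{\log s}\Big)^3.
$$

Taking $3s+a=r$ proves (1.3). ∎

## 5. Optimal lower bounds

To prove Theorem 1.3, we show that a factor of $D$ is as large as $e^{\eta'\sigma^4}$ at suitable points $-\sigma$. We first explain why this suffices.

### 5.1. Zeros from growth on the negative axis

We use the following compactness theorem [Hö, Theorem 4.1.9]. Let $(u_k)$ be a sequence of subharmonic functions on $\mathbb C$ which is locally uniformly bounded above and does not tend locally uniformly to $-\infty$. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function $u$. Along this subsequence, $\limsup_k\sup_Au_k\le\sup_Au$ for every compact set $A$.

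**Lemma 5.1.** *Let $\Phi$ be an entire function such that $\log|\Phi(\lambda)|\le C\langle\lambda\rangle^4$ on $\mathbb C$, and $\big|\log|\Phi(\lambda)|\big|\le C|\lambda|^3$ for $\operatorname{Re}\lambda\ge a$. Assume that, for some $\eta'>0$ and all large $r$,*

$$
\max_{r\le\sigma\le2r}\log|\Phi(-\sigma)|\ge\eta'r^4.\tag{5.1}
$$

*Then for each $\theta\in(0,\pi/8)$ there is $C_\theta$ such that, for all large $r$, the function $\Phi$ has at least $r^4/C_\theta$ zeros in $\{|\lambda|\le r\}\setminus\Gamma_\theta$.*

*Proof.* Otherwise, there are $R_k\to\infty$ and $\varepsilon_k\to0$ such that $\Phi$ has at most $\varepsilon_kR_k^4$ zeros in $\{|\lambda|\le R_k\}\setminus\Gamma_\theta$. Choose $A_k\to\infty$ so slowly that $A_k^4\varepsilon_k\to0$ and $r_k:=R_k/A_k\to\infty$. Set

$$
u_k(\lambda)=r_k^{-4}\log|\Phi(r_k\lambda)|.
$$

These functions are locally uniformly bounded above, and they tend to $0$ locally uniformly in $\{\operatorname{Re}\lambda>0\}$. A subsequence thus converges in $L^1_{\rm loc}$ to a subharmonic function $u$ with $u\le C|\lambda|^4$, which vanishes in the open right half-plane.

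The mass of $\Delta u_k$ in $\{|\lambda|\le A_k\}\setminus\Gamma_\theta$ is at most $2\pi A_k^4\varepsilon_k$, which tends to $0$. Hence $u$ is harmonic in the connected open set $\mathbb C\setminus\Gamma_\theta$, and so it vanishes there.

Take $\theta'\in(\theta,\pi/8)$. The sector $\Gamma_{\theta'}$ has opening less than $\pi/4$, and $u\le0$ on its boundary. The Phragmén–Lindelöf principle gives $u\le0$ in $\Gamma_{\theta'}$. It follows that $\limsup_k\sup_{[-2,-1]}u_k\le0$, which contradicts (5.1). ∎

### 5.2. A lower bound for the determinant

Let $\mathcal E\subset L^2(\mathbb R^3)$ be a closed subspace whose orthogonal projection commutes with every $M(z)$. This projection then commutes with $K,\mathsf R,X,Q,F,G$ and $B$. Restricting the operators in (2.7) gives entire functions $D_{\mathcal E}$ and $D_{\mathcal E^\perp}$ with $D=D_{\mathcal E}D_{\mathcal E^\perp}$. Restriction does not increase singular values, so Proposition 2.4 holds for $D_{\mathcal E}$ with the same proof.

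**Lemma 5.2.** *There is $\eta'>0$ such that the following holds for all large $\sigma$. Assume that $K(-\sigma)|_{\mathcal E}$ has at least $\eta\sigma^3$ eigenvalues in $(-\infty,-e^{\eta\sigma}]$, and that*

$$
\operatorname{dist}\big(1,\operatorname{Sp}(K(-\sigma)|_{\mathcal E})\big)\ge e^{-\sqrt\sigma}.\tag{5.2}
$$

*Then $\log|D_{\mathcal E}(-\sigma)|\ge\eta'\sigma^4$.*

*Proof.* All operators are evaluated at $-\sigma$ and restricted to $\mathcal E$. Since $\frac34\le I-G\le\frac54$, the operator $W$ is similar to the selfadjoint operator

$$
H=(I-G)^{-1/2}B(I-G)^{-1/2},
$$

and

$$
I-H=(I-G)^{-1/2}(I-K)(I-G)^{-1/2}.
$$

Order the eigenvalues $h_j$ of $H$ by decreasing modulus. By (5.2), $|1-h_j|\ge\frac45e^{-\sqrt\sigma}$ for every $j$. By the min–max principle, $1-h_j\ge\frac45e^{\eta\sigma}$ for at least $\eta\sigma^3$ indices. By Lemma 2.3, $\sum_{j>J}|h_j|\le1/3$ with $J\le C\sigma^3$. Therefore

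$$
\log|\det(I-W)|=\sum_j\log|1-h_j|\ge\eta\sigma^3(\eta\sigma-1)-C\sigma^3(\sqrt\sigma+1)-1.
$$

We conclude with item 2 of Proposition 2.4. ∎

### 5.3. Centrally symmetric media

We assume here that $c$ is even about the origin, and we use (3.1) with $x_0=0$. The subspaces $\mathcal E_+$ and $\mathcal E_-$ of even and odd functions satisfy the hypothesis of Section 5.2.

**Lemma 5.3.** *For all large $\sigma$, we have $K(-\sigma)\le\frac12$ on $\mathcal E_-$.*

*Proof.* If not, there are $\sigma_k\to\infty$ and odd unit vectors $\phi_k$ with $\langle K(-\sigma_k)\phi_k,\phi_k\rangle>1/2$. We may assume that $\phi_k$ converges weakly to some $\phi\in\mathcal E_-$.

Fix $s>0$. For large $k$, we have $|z_v(-\sigma_k)|\ge s$ for all $v$. Thus (2.6), (2.9) and (3.1) give

$$
\langle K_\infty\phi_k,\phi_k\rangle+|\mu|\langle E(s)\phi_k,\phi_k\rangle\ge\frac38.
$$

Both operators are compact, so we can let $k\to\infty$. Letting then $s\to\infty$, we obtain

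$$
\langle K_\infty\phi,\phi\rangle\ge\frac38+\frac{|\mu|}{8\pi^2}\int_{\mathbb R^3}|\mathcal L\phi(\zeta)|^2\frac{d\zeta}{|\zeta|}.\tag{5.3}
$$

In particular, for almost every $\omega\in\mathbb S^2$, the function $t\mapsto\mathcal L\phi(t\omega)$ belongs to $L^2(\mathbb R)$. It is entire of exponential type, so it is bounded on $\mathbb R$ by the Paley–Wiener theorem. It is also bounded on $i\mathbb R$, by $\|\sqrt c\,\phi\|_{L^1}$. By the Phragmén–Lindelöf principle in the four quadrants, it is constant, hence zero.

Thus $\mathcal L\phi=0$, which implies $\sqrt c\,\phi=0$ and $K_\infty\phi=0$. This contradicts (5.3). ∎

*Proof of item 1 of Theorem 1.3.* By (2.9) and (3.1), $K(-\sigma)\ge-C$ on $\mathcal E_+$, uniformly for $\sigma\ge a$. For large $\sigma$, the negative eigenvalues given by Proposition 3.1 therefore belong to $K(-\sigma)|_{\mathcal E_-}$. Lemma 5.3 gives (5.2) on $\mathcal E_-$. By Lemma 5.2, the function $\Phi=D_{\mathcal E_-}$ satisfies the hypotheses of Lemma 5.1. Its zeros are zeros of $D$, so (1.4) follows.

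It remains to bound $N_{\mathbb R}$ from above. For $s>0$,

$$
\frac d{ds}M(-s)=[\rho^{-1}e^{s\rho}]=\sqrt c\,(s^2-\Delta)^{-1}\sqrt c+E'(s),
$$

and $E'(s)\ge0$ on $\mathcal E_+$ by (3.1). Hence, for $\sigma\ge a$,

$$
\frac d{d\sigma}\langle K(-\sigma)\phi,\phi\rangle>0\qquad\text{if }\phi\in\mathcal E_+\text{ and }\sqrt c\,\phi\ne0.\tag{5.4}
$$

Fix $\sigma_0\ge a$ such that Lemma 5.3 applies for $\sigma\ge\sigma_0$. Let $\lambda_0\le-\sigma_0$ be an eigenvalue of $T$, and let $\Pi$ be the orthogonal projection onto $\ker(I-K(\lambda_0))$. This kernel lies in $\mathcal E_+$, and its nonzero elements satisfy $\sqrt c\,\phi\ne0$. By (5.4), $\Pi K'(\lambda_0)\Pi$ is invertible on it. Taking a Schur complement, we see that $(I-K)^{-1}$ has a simple pole at $\lambda_0$, with residue $-\Pi(\Pi K'(\lambda_0)\Pi)^{-1}\Pi$. By (2.8), the algebraic multiplicity of $\lambda_0$ equals $\operatorname{rank}\Pi$.

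By (5.4), each min–max value of $K(-\sigma)|_{\mathcal E_+}$ is nondecreasing for $\sigma\ge\sigma_0$. It takes the value $1$ at most once, because the zeros of $D$ are isolated. The number of eigenvalues of $T$ in $[-r,-\sigma_0]$ is therefore at most the number of eigenvalues of $K(-r)$ in $[1,\infty)$. This is $O(r^3)$ by Lemma 2.3. Together with (1.2), this completes the proof. ∎

### 5.4. Arbitrary media

*Proof of item 2 of Theorem 1.3.* Replacing $c$ by $\kappa c$ replaces $K$ by $\kappa K$. Let $\sigma_k=2^k$, and let $Z$ be the set of $\kappa>0$ such that

$$
\operatorname{dist}\big(1,\operatorname{Sp}(\kappa K(-\sigma_k))\big)<e^{-\sqrt{\sigma_k}}\tag{5.5}
$$

for infinitely many $k$.

Fix $\kappa_1>0$, and apply Lemma 2.3 to the coefficient $2\kappa_1c$. For large $k$, the operator $K(-\sigma_k)$ has at most $C\sigma_k^3$ eigenvalues $\beta\ge1/2\kappa_1$. If $\kappa\le\kappa_1$ satisfies (5.5), then $|\kappa-1/\beta|\le2\kappa_1e^{-\sqrt{\sigma_k}}$ for one of these $\beta$. Such $\kappa$ are thus covered by $C\sigma_k^3$ intervals of length $4\kappa_1e^{-\sqrt{\sigma_k}}$. For every $\alpha>0$,

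$$
\sum_k\sigma_k^3e^{-\alpha\sqrt{\sigma_k}}<\infty.
$$

Hence $Z\cap(0,\kappa_1]$ has Hausdorff dimension zero, and so does $Z$.

Now let $\kappa\notin Z$, and consider the medium $\kappa c$. Proposition 3.1 and Lemma 5.2, with $\mathcal E=L^2(\mathbb R^3)$, give $\log|D(-\sigma_k)|\ge\eta'\sigma_k^4$ for all large $k$. Every interval $[r,2r]$ with $r\ge1$ contains some $\sigma_k$, so (5.1) holds for $\Phi=D$. Lemma 5.1 and (1.2) yield (1.4). ∎

## References

[ABL] P. Alphonse, J.-M. Bouclet and M. Léautaud. Short-time parametrix for the Fokker–Planck semigroup and applications. arXiv:2607.13814, 2026.

[Ch] T. Christiansen. Several complex variables and the distribution of resonances in potential scattering. *Comm. Math. Phys.* 259 (2005), 711–728.

[CH] T. Christiansen and P. D. Hislop. The resonance counting function for Schrödinger operators with generic potentials. *Math. Res. Lett.* 12 (2005), 821–826.

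[Hö] L. Hörmander. *The Analysis of Linear Partial Differential Operators I*. Springer, 1983.

[Jö] K. Jörgens. An asymptotic expansion in the theory of neutron transport. *Comm. Pure Appl. Math.* 11 (1958), 219–242.

[KLH] H. G. Kaper, C. G. Lekkerkerker and J. Hejtmanek. *Spectral Methods in Linear Transport Theory*. Birkhäuser, 1982.

[LP] P. D. Lax and R. S. Phillips. Decaying modes for the wave equation in the exterior of an obstacle. *Comm. Pure Appl. Math.* 22 (1969), 737–787.

[LW] J. Lehner and G. M. Wing. On the spectrum of an unsymmetric operator arising in the transport theory of neutrons. *Comm. Pure Appl. Math.* 8 (1955), 217–234.

[MK] M. Mokhtar-Kharroubi. *Mathematical Topics in Neutron Transport Theory: New Aspects*. World Scientific, 1997.

[SS] D. C. Sahni and N. G. Sjöstrand. Criticality and time eigenvalues in one-speed neutron transport. *Prog. Nucl. Energy* 23 (1990), 241–289.

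[Si] B. Simon. *Trace Ideals and Their Applications*, 2nd edition. American Mathematical Society, 2005.

[SZ] J. Sjöstrand and M. Zworski. Lower bounds on the number of scattering poles. *Comm. Partial Differential Equations* 18 (1993), 847–857.

[Uk] S. Ukai. Real eigenvalues of the monoenergetic transport operator for a homogeneous medium. *J. Nucl. Sci. Technol.* 3 (1966), 263–266.

[vN] R. van Norton. On the real spectrum of a mono-energetic neutron transport operator. *Comm. Pure Appl. Math.* 15 (1962), 149–158.

[Zw] M. Zworski. Sharp polynomial bounds on the number of scattering poles. *Duke Math. J.* 59 (1989), 311–323.
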